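\documentclass[runningheads,a4paper]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\algrenewcommand\algorithmicrequire{\textbf{Input:}}
\newcommand{\ExpTime}{\textup{\textsc{ExpTime}}}
\newcommand{\NExpTime}{\textup{\textsc{NExpTime}}}
\newcommand{\coNExpTime}{\textup{\textsc{coNExpTime}}}
\newcommand{\ALC}{\mathcal{ALC}}
\newcommand{\ALCISCC}{\mathcal{ALCISCC}}
\newcommand{\ALCOSCC}{\mathcal{ALCOSCC}}
\newcommand{\cD}{\mathfrak{D}}
\newcommand{\cR}{\mathfrak{R}}
\newcommand{\cQ}{\mathfrak{Q}}
\newcommand{\cA}{\mathfrak{A}}
\newcommand{\cB}{\mathfrak{B}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Univ}{\mathcal{U}}
\newcommand{\suc}{\mathsf{succ}}
\newcommand{\el}{\mathsf{el}}
\newcommand{\rk}{\mathsf{rk}}
\newcommand{\supp}{\mathsf{supp}}
\newcommand{\Aut}{\mathrm{Aut}}

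\begin{document}
\title{Finite Model Reasoning in Description Logics with Concrete Domains and Expressive Cardinality Restrictions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Finite Model Reasoning with Concrete Domains}
\institute{}
\maketitle

\begin{abstract}
Concrete domains allow a Description Logic (DL) to compare the data values of related individuals. The standard condition that keeps such a DL decidable is $\omega$-admissibility of the concrete domain. This guarantee concerns arbitrary models, whereas the intended models in database applications are finite. In this paper, we show that the guarantee fails for finite models. There is a fixed $\omega$-admissible domain $\cD$, which is even finitely bounded and homogeneous, such that finite consistency is undecidable in the basic DL $\ALC(\cD)$, although consistency is \ExpTime-complete. We also show that an effective form of the Ramsey property does ensure decidability, even in the presence of inverse roles and Presburger constraints on the neighbours of an individual. This condition covers the rational numbers, Allen's interval algebra and RCC8. It puts finite consistency in \coNExpTime, and we exhibit a domain for which this bound is tight. For the rational numbers and Allen's algebra, the problem is \ExpTime-complete.
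\end{abstract}

\section{Introduction}

Description logics (DLs) model an application domain by concepts and roles, whose interpretations are constrained by a TBox of concept inclusions (CIs). One of their classical uses is the analysis of database schemas: a schema is translated into a TBox, and a reasoner checks whether it can be populated. Such schemas contain two kinds of quantitative information. \emph{Cardinality restrictions} constrain the number of related individuals, as in $\mathsf{Employee}\sqsubseteq({\le}\,1\,\mathsf{boss})$. \emph{Concrete domains}~\cite{BH91} supply data values that can be compared along roles. For example, the CI
\[
\mathsf{Employee}\sqsubseteq\forall\mathsf{boss}.\mathsf{Employee}\sqcap\exists\mathsf{salary},\mathsf{boss}\ \mathsf{salary}.{<}
\]
says that every employee has a boss who is a better paid employee. Lutz~\cite{Lu02} used DLs with concrete domains to reason about entity-relationship diagrams with attribute dependencies. However, the CI above has models that contain employees, and none of them is finite. For a database, the relevant problem is therefore \emph{finite consistency}, i.e.\ the existence of a finite model.

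Reasoning over arbitrary models is well understood. Lutz and Mili\v{c}i\'c~\cite{LM07} showed that $\ALC(\cD)$ is decidable for \emph{$\omega$-admissible} concrete domains $\cD$, such as Allen's interval algebra and RCC8. Baader and Rydval~\cite{BR22} extended this notion to predicates of any arity and obtained such domains from all finitely bounded homogeneous structures. If the constraint satisfaction problem of $\cD$ is in \ExpTime, then consistency is \ExpTime-complete~\cite{BDK24}, and inverse roles are treated in~\cite{DG26}. Baader, Borgwardt, De Bortoli and Koopmann~\cite{BBDK25} proved the same bound for $\ALCOSCC(\cD)$, which adds nominals and the Presburger constraints of~\cite{Ba17} and can count successors according to their data values. All these procedures build tree-like models, which are infinite in general.

For finite models, the known methods treat counting and order separately. Finite consistency in $\mathcal{ALCQI}$ is decided by solving linear inequalities over types~\cite{Ca96} and is \ExpTime-complete~\cite{LST05}. Acyclicity conditions, such as those imposed by an order, can be handled by two-way alternating automata on finite graphs~\cite{Bo02}. We know of no published result on finite consistency for DLs with CIs and $\omega$-admissible concrete domains.

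Our main result is that \emph{$\omega$-admissibility does not make finite consistency decidable}, not even for $\ALC(\cD)$ and a fixed finitely bounded homogeneous domain (Theorem~\ref{thm:undec}). We also give a condition that does. If $\cD$ can be defined in a Ramsey structure, then finite consistency is in \coNExpTime, both for $\ALCOSCC(\cD)$ and for its counterpart $\ALCISCC(\cD)$ with inverse roles in place of nominals (Theorem~\ref{thm:upper}). This applies to the rational numbers, Allen's algebra and RCC8. For the first two we obtain \ExpTime-completeness (Theorem~\ref{thm:Q}), whereas for another Ramsey domain already $\ALC(\cD)$ is \coNExpTime-complete (Theorem~\ref{thm:lower}). Thus $\omega$-admissible domains that all yield \ExpTime\ over arbitrary models yield at least three kinds of behaviour over finite ones.

The proofs build on several earlier ideas. The upper bound leads to a linear program that is infinite, but has finitely many orbits. Such programs were solved for data values with equality in~\cite{GHL23}. The Ramsey property was used to symmetrize solutions of infinite constraint systems in~\cite{KKOT15}, and is applied to permutation modules in~\cite{Ev26}. The undecidable domain extends a structure of Carnevale, Feller, Karl and Pinsker~\cite{CFKP26}, which in turn builds on the counterexample to the Ramsey expansion conjecture by Bodirsky, Hubi\v{c}ka and Kone\v{c}n\'y~\cite{BHK26}. We use their parity phenomenon to simulate counters. The link to finite models is Lemma~\ref{lem:flip}, which turns the \emph{unsolvability} of a Boolean constraint system into the \emph{existence} of a finite model. Some auxiliary proofs are given in the appendix.

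\section{Preliminaries}

\paragraph{Concrete domains.}
A \emph{concrete domain} $\cD$ is a relational structure with domain $D$ over a finite, non-empty signature. A \emph{constraint system} is a set of atoms $P(v_1,\dots,v_k)$, and $\mathrm{CSP}(\cD)$ asks whether a finite constraint system is satisfiable in $\cD$. The domain is \textsf{JEPD} if, for each arity $k$ in its signature, the $k$-ary predicates partition $D^k$. It is \textsf{JD} if equality is defined by a quantifier-free formula without equality. A constraint system is \emph{complete} if it has exactly one atom for every tuple of its variables whose length is one of these arities. Following~\cite{BBDK25}, $\cD$ is \emph{\ExpTime-$\omega$-admissible} if
\begin{itemize}
\item it is \textsf{JEPD} and \textsf{JD}, and $\mathrm{CSP}(\cD)$ is in \ExpTime;
\item the union of two satisfiable, finite, complete systems that agree on their common variables is satisfiable; and
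\item a countable system is satisfiable if all its finite subsystems are.
\end{itemize}

\paragraph{Homogeneous structures.}
The \emph{age} of a relational structure is the class of finite structures that embed into it. The structure is \emph{finitely bounded} if its signature is finite and, for some $b$, a finite structure is in the age whenever all its substructures with at most $b$ elements are. A countable structure is \emph{homogeneous} if every isomorphism between finite substructures extends to an automorphism. By Fra\"iss\'e's theorem, a non-empty class of finite structures over a finite relational signature is the age of a homogeneous structure if it is closed under isomorphisms and substructures and has amalgamation, also over the empty structure.

\begin{lemma}[\cite{BR22}]\label{lem:BR}
A finitely bounded homogeneous structure that is \textup{\textsf{JEPD}} and \textup{\textsf{JD}} has its CSP in \textup{NP} and is \ExpTime-$\omega$-admissible.
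\end{lemma}

A homogeneous structure $\cR$ is \emph{Ramsey} if for all $A,B$ in its age and every number of colours there is $C$ in its age with the following property. For every colouring of the embeddings $A\to C$, there is an embedding $g\colon B\to C$ such that $g\circ f$ has the same colour for all embeddings $f\colon A\to B$.

\begin{lemma}[\cite{KPT05}]\label{lem:KPT}
If $\cR$ is Ramsey, then every continuous action of $\Aut(\cR)$, with the topology of pointwise convergence, on a non-empty compact Hausdorff space has a fixed point.
\end{lemma}

\begin{definition}\label{def:ramsey}
Let $\cR$ be a Ramsey structure over a finite signature whose age is in \ExpTime. A concrete domain $\cD$ that is \textup{\textsf{JEPD}} and \textup{\textsf{JD}} is \emph{\ExpTime-Ramsey (over $\cR$)} if the same finite constraint systems are satisfiable in $\cD$ and in a structure $\cD'$ of the following form. The elements of $\cD'$ are tuples over $\cR$ of a fixed length, and its domain and predicates have quantifier-free definitions in $\cR$.
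\end{definition}

The structure $(\mathbb{Q},<)$ is Ramsey by Ramsey's theorem. Hence $\cQ:=(\mathbb{Q},<,=,>)$ is \ExpTime-Ramsey over $(\mathbb{Q},<)$, and so is Allen's algebra, where we view intervals as pairs. For RCC8, we derive the condition from~\cite{BB24} in Appendix~\ref{app:upper}.

\paragraph{Linear arithmetic.}
We need the following two facts.

\begin{lemma}[Stiemke, see~\cite{Sc86}]\label{lem:stiemke}
Let $v_1,\dots,v_n$ be rational vectors. If there are no positive rationals $x_i$ with $\sum_i x_iv_i=0$, then some linear functional is non-negative on all $v_i$ and positive on at least one.
\end{lemma}

\begin{lemma}[\cite{Po91}]\label{lem:pottier}
Let $Ax=c$ be a system of $k$ equations in $l$ unknowns, with integer entries of absolute value at most $h$. Every solution in $\mathbb{N}^l$ is the sum of a solution of $Ax=c$ and finitely many solutions of $Ax=0$, all in $\mathbb{N}^l$ and with entries at most $(1+(l+1)h)^k$.
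\end{lemma}

\section{Syntax and Semantics of $\ALCISCC(\cD)$}

We use finite sets of concept, role and feature names, which we take to be the names occurring in the TBox at hand. A \emph{role} $R$ is a role name $r$ or its inverse $r^-$. A \emph{feature path} has the form $f$ or $Rf$, where $f$ is a feature name. A \emph{feature role} is an expression $P(\alpha_1,\dots,\alpha_k)$, where $P$ is a predicate of $\cD$ and each $\alpha_i$ has the form $f$ or $\mathtt{next}\,f$. The \emph{concepts} of $\ALCISCC(\cD)$ are given by
\[
C ::= A \mid \neg C \mid C\sqcap C \mid \exists p_1,\dots,p_k.P \mid \suc(\mathfrak{con}),
\]
where $A$ is a concept name and the $p_i$ are feature paths. The constraint $\mathfrak{con}$ is a Boolean combination of atoms $\ell=\ell'$, $\ell<\ell'$ and $n\mathrel{\mathsf{div}}\ell$. Here $\ell$ and $\ell'$ have the form $n_0+n_1|s_1|+\dots+n_j|s_j|$, with natural numbers written in binary. The \emph{set terms} $s_i$ are Boolean combinations of roles, concepts, feature roles and the universe $\Univ$. An inclusion $s\subseteq s'$ abbreviates $|s\cap s'^c|=0$.

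An \emph{interpretation} $\I$ consists of a non-empty set of individuals, subsets for the concept names, binary relations for the role names, and partial functions into $D$ for the feature names. The \emph{neighbours} of $d$ are the individuals $e$ with $(d,e)\in R^\I$ for some role $R$. At $d$, the path $f$ yields the value $f^\I(d)$, and $Rf$ yields the values $f^\I(e)$ with $(d,e)\in R^\I$, as far as these are defined. The \emph{CD-restriction} $\exists p_1,\dots,p_k.P$ holds at $d$ if some values of $p_1,\dots,p_k$ satisfy $P$.

To evaluate $\suc(\mathfrak{con})$ at $d$, we interpret $\Univ$ as the set of neighbours of $d$, which is required to be finite. A role $R$ denotes the neighbours $e$ with $(d,e)\in R^\I$, and a concept denotes the neighbours that satisfy it. A feature role denotes the neighbours $e$ for which all its arguments are defined and satisfy $P$, where $f$ is evaluated at $d$ and $\mathtt{next}\,f$ at $e$. A \emph{TBox} is a finite set of CIs $C\sqsubseteq C'$. It is \emph{finitely consistent} if it has a model with finitely many individuals.

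The DL $\ALCOSCC(\cD)$ of~\cite{BBDK25} has nominals $\{a\}$ but no inverse roles, so that the neighbours of $d$ are just its role successors. The DL $\ALC(\cD)$ is the common fragment in which $\suc$ occurs only in the form $\exists r.C:=\suc(|r\cap C|\ge 1)$.

\begin{example}
Counting and data values can exclude finite models jointly. Consider
\[
\top\sqsubseteq\suc(|r|=1)\sqcap\suc(|r^-|\le 1)\sqcap\exists f,f.{=}\sqcap\neg\exists f,rf.{>}\sqcap\exists s.\exists f,rf.{<}
\]
over $\cQ$. This CI has a model on the integers. In a finite model, $r$ would be a permutation, so $f$ would be constant on its cycles, contrary to the last conjunct. Without the second conjunct, there is a model with two individuals.
\end{example}

\section{Deciding Finite Consistency}\label{sec:upper}

Let $\cD$, $\cD'$ and $\cR$ be as in Definition~\ref{def:ramsey}, and let $G:=\Aut(\cR)$. We fix an $\ALCISCC(\cD)$ TBox $\T$ and write $\M$ for its set of subconcepts. We work with feature values in $\cD'$, on which $G$ acts. Predicates of the same arity are disjoint in $\cD'$, since they are disjoint in $\cD$, but they need not be exhaustive. We call a set of values \emph{total} if they are exhaustive on it.

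\begin{definition}
A \emph{profile} consists of a \emph{type} $t\subseteq\M$ and a partial map from the feature names to $\cD'$. A \emph{link} from a profile $a$ is a triple $h=(a,\rho,a')$, where $a'$ is a profile and $\rho$ is a non-empty set of roles. Its \emph{reverse} is $\bar h:=(a',\rho^-,a)$, where $\rho^-$ consists of the inverses of the roles in $\rho$. A \emph{star} is a pair $(a,\mu)$, where $\mu$ is a finite multiset of links from $a$.
\end{definition}

A star describes an individual with profile $a$ that has $\mu(h)$ neighbours of each kind $h=(a,\rho,a')$. Such a neighbour has profile $a'$ and is reached by exactly the roles in $\rho$. Every compound concept in $\M$ can be evaluated in a star, reading off its immediate subconcepts from the types. The star is \emph{valid} if
\begin{itemize}
\item the values occurring in it form a total set;
\item the type of $a$ contains $C'$ whenever it contains $C$ and $C\sqsubseteq C'\in\T$; and
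\item a compound concept of $\M$ is in the type of $a$ iff it holds in the star.
\end{itemize}
The \emph{balance} of $\mu$ is $\partial\mu:=\sum_h\mu(h)(h-\bar h)$. This is an integer vector in the rational vector space that has the links as a basis.

\begin{lemma}\label{lem:stars}
$\T$ is finitely consistent iff there are valid stars $(a_1,\mu_1),\dots,(a_n,\mu_n)$, $n\ge1$, and positive rationals $x_i$ with $\sum_i x_i\,\partial\mu_i=0$.
\end{lemma}
\begin{proof}
First, $\T$ is finitely consistent iff it has a finite model with values in $\cD'$ in which the values of each individual and its neighbours form a total set. Indeed, the atoms that hold between the values of a finite interpretation form a finite constraint system. A solution of this system in the other structure maps the values there and preserves predicates. On total sets it also preserves their negations, by disjointness, and hence it preserves all concepts.

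In such a model, the star of every individual is valid. Each pair $(d,e)$ of neighbours contributes a link, and $(e,d)$ contributes its reverse. Hence the balances sum to $0$.

Conversely, we may assume that the $x_i$ are even integers. We take $x_i$ vertices with profile $a_i$, and give each of them $\mu_i(h)$ half-edges labelled $h$. There are equally many half-edges labelled $h$ and $\bar h$, and their number is even. We can thus pair them into a set $E$ of edges whose two labels are reverses of each other. Orient each edge arbitrarily.

To remove loops and parallel edges, we use as individuals the pairs $(v,g)$, where $v$ is a vertex and $g\in\mathbb{Z}_3^E$. Concept and feature names are interpreted according to the profile of $v$. If the edge $e$ leads from $v$ to $v'$ and has the label $(a,\rho,a')$ at $v$, we connect $(v,g)$ to $(v',g+1_e)$ by the roles in $\rho$. The vectors $\pm1_e$ are non-zero and pairwise distinct, so different half-edges at $v$ yield different neighbours of $(v,g)$. By validity and induction, $(v,g)$ satisfies exactly those concepts of $\M$ that are in the type of $v$. \qed
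\end{proof}

Stars can be arbitrarily large, so they form infinitely many orbits. We replace them by objects of polynomial size. A \emph{ray} is a triple $(a,\beta,\pi)$, where $\beta$ and $\pi$ are finite multisets of links from $a$ with $\supp(\pi)\subseteq\supp(\beta)$, such that $(a,\beta+n\pi)$ is valid for every $n\in\mathbb{N}$.

\begin{lemma}\label{lem:rays}
One can compute a number $m$, polynomial in the size of $\T$, with the following property. Call a ray \emph{small} if it has at most $m$ different links and its multiplicities are at most $2^m$. For every valid star $(a,\mu)$, we can write $\mu$ as a non-empty sum $\sum_i(x_i\beta_i+y_i\pi_i)$ with small rays $(a,\beta_i,\pi_i)$ and positive rationals $x_i,y_i$.
\end{lemma}
\begin{proof}
We first bound the support, using an argument from~\cite{ES06}. Let $s_1,\dots,s_d$ be the set terms in $\T$ together with $\Univ$. For a multiset $\nu$ of links, let $\mathsf{card}(\nu)\in\mathbb{N}^d$ list their cardinalities. This is a linear function of $\nu$ with coefficients $0$ and $1$. Choose a set $H_0\subseteq\supp(\mu)$ of linearly many links that provides witnesses for all CD-restrictions in the type of $a$. Let $S$ be the set of all $\nu$ with
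\[
H_0\subseteq\supp(\nu)\subseteq\supp(\mu)\quad\text{and}\quad\mathsf{card}(\nu)=\mathsf{card}(\mu).
\]
Then $S$ is finite, $\mu\in S$, and $(a,\nu)$ is valid for all $\nu\in S$.

Let $\nu\in S$ be a vertex of the convex hull of $S$, and let $j:=|\supp(\nu)\setminus H_0|$. If $2^j>(j+1)^d$, then $\mathsf{card}(1_X)=\mathsf{card}(1_Y)$ for two different subsets $X,Y$ of $\supp(\nu)\setminus H_0$. Both $\nu\pm(1_X-1_Y)$ would then be in $S$, which is impossible. Hence $j\le4d^2$. Since $\mu$ is a convex combination of vertices, we may assume that $|\supp(\mu)|\le|H_0|+4d^2$.

Now consider multisets $\nu$ with the same support as $\mu$, using the unknowns $\nu(h)-1\in\mathbb{N}$. For each atom of $\T$ that compares $\ell$ and $\ell'$, we require the same one of the relations $<,=,>$ as for $\mu$. For each atom $n\mathrel{\mathsf{div}}\ell$, we require the same remainder as for $\mu$. With one auxiliary unknown per atom, this is a system of equations of polynomial size, and all its solutions give valid stars. By Lemma~\ref{lem:pottier}, $\mu=\beta+\pi_1+\dots+\pi_l$, where each $(a,\beta,\pi_i)$ is a ray whose multiplicities have polynomially many bits. We may assume $l\ge1$, since $\pi_i=0$ is allowed. Then $\mu=\sum_i(\beta/l+\pi_i)$. \qed
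\end{proof}

Let $\Gamma$ be the set of small rays, each equipped with an enumeration of its links. For $\gamma=(a,\beta,\pi)\in\Gamma$, we set $b_\gamma:=\partial\beta$ and $p_\gamma:=\partial\pi$. A finite set $F\subseteq\Gamma$ is \emph{balanced} if it is non-empty and $\sum_{\gamma\in F}(x_\gamma b_\gamma+y_\gamma p_\gamma)=0$ for some positive rationals $x_\gamma,y_\gamma$. We have $x\beta+y\pi=(x-\frac yn)\beta+\frac yn(\beta+n\pi)$, with positive coefficients for large $n$. Lemmas~\ref{lem:stars} and~\ref{lem:rays} therefore show that
\begin{equation}\label{eq:balanced}
\T\text{ is finitely consistent iff }\Gamma\text{ has a balanced subset.}
\end{equation}

It remains to find a certificate for the absence of balanced sets. Let $\el(\gamma)$ be the finite set of elements of $\cR$ occurring in $\gamma$. We write $G_A$ for the pointwise stabilizer of a set $A$, and $G_\gamma$ for $G_{\el(\gamma)}$. The links form finitely many $G_\gamma$-orbits. For a vector $v$, let $[v]_\gamma$ be the finite-dimensional vector obtained by summing the coefficients of $v$ over each of these orbits.

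\begin{definition}
A set $X\subseteq\Gamma$ \emph{compensates} $\gamma\in\Gamma$ if $-[b_\gamma+p_\gamma]_\gamma$ is a non-negative rational combination of vectors $[b_\eta]_\gamma$ and $[p_\eta]_\gamma$ with $\eta\in X$. A \emph{refutation} is a $G$-invariant total preorder $\preceq$ on $\Gamma$ such that no $\gamma$ is compensated by $\{\eta\mid\eta\preceq\gamma\}$.
\end{definition}

Algorithm~\ref{alg} searches for a refutation. The next two lemmas show that it is sound and complete.

\begin{algorithm}[tb]
\caption{Refuting finite consistency in $\ALCISCC(\cD)$}\label{alg}
\begin{algorithmic}[1]
\Require An $\ALCISCC(\cD)$ TBox $\T$
\State \textbf{guess} a union $\preceq$ of $G$-orbits of $\Gamma\times\Gamma$
\If{$\preceq$ is not a total preorder} \textbf{fail} \EndIf
\For{one ray $\gamma$ from each $G$-orbit of $\Gamma$}
\If{$\{\eta\mid\eta\preceq\gamma\}$ compensates $\gamma$} \textbf{fail} \EndIf
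\EndFor
\State \Return \textsc{no finite model}
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:sound}
If there is a refutation, then $\T$ has no finite model.
\end{lemma}
\begin{proof}
Suppose that $F$ is balanced, and let $\gamma$ be a greatest element of $F$. After scaling we have $x_\gamma,y_\gamma\ge1$. Then $-(b_\gamma+p_\gamma)$ is a non-negative combination of the vectors $b_\eta,p_\eta$ with $\eta\in F$. Applying $[\cdot]_\gamma$ shows that $F$ compensates $\gamma$, a contradiction. \qed
\end{proof}

\begin{lemma}\label{lem:complete}
If $\T$ has no finite model, then there is a refutation that is a linear order.
\end{lemma}
\begin{proof}
On finite subsets of $\Gamma$, Lemma~\ref{lem:stiemke} provides separating functionals. Their values on links are unbounded, so we record them only modulo the positive integers. This yields a compact space to which Lemma~\ref{lem:KPT} applies.

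Let $\Omega$ be the compact product space of all tuples that consist of
\begin{itemize}
\item a binary relation $\preceq$ on $\Gamma$;
\item numbers $B(\gamma,\eta),P(\gamma,\eta)\in[0,1]$ for $\gamma,\eta\in\Gamma$; and
\item elements $\chi_n(\gamma,h)\in\mathbb{R}/n\mathbb{Z}$ for $n\ge1$, $\gamma\in\Gamma$ and links $h$.
\end{itemize}
We extend $\chi_n(\gamma,\cdot)$ additively to integer vectors. For $F\subseteq\Gamma$, let $\Omega_F$ be the closed set of tuples in which $\preceq$ restricts to a linear order on $F$ and
\begin{gather*}
B(\gamma,\gamma)+P(\gamma,\gamma)=1,\\
\chi_n(\gamma,b_\eta)=B(\gamma,\eta)\bmod n,\qquad \chi_n(\gamma,p_\eta)=P(\gamma,\eta)\bmod n
\end{gather*}
hold for all $\eta\preceq\gamma$ in $F$ and all $n\ge1$.

We show by induction on $|F|$ that $\Omega_F\ne\emptyset$ for finite $F$. Let $F\ne\emptyset$. By~\eqref{eq:balanced}, $F$ is not balanced. Hence there is a functional $\varphi$ that is non-negative on all $b_\eta,p_\eta$ with $\eta\in F$ and positive on one of them. Choose $\gamma\in F$ such that $\varphi(b_\gamma+p_\gamma)$ is maximal, and scale $\varphi$ so that this value is $1$. Take a tuple in $\Omega_{F\setminus\{\gamma\}}$ and make $\gamma$ the greatest element of $F$. For $\eta\in F$, all $n$ and all links $h$, set
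\[
B(\gamma,\eta):=\varphi(b_\eta),\qquad P(\gamma,\eta):=\varphi(p_\eta),\qquad\chi_n(\gamma,h):=\varphi(h)\bmod n.
\]
The first two values lie in $[0,1]$ by the choice of $\gamma$, and the resulting tuple is in $\Omega_F$.

The sets $\Omega_F$ shrink as $F$ grows, so $\Omega_\Gamma\neq\emptyset$ by compactness. The group $G$ acts on $\Omega_\Gamma$ by permuting coordinates. This action is continuous, since each coordinate involves only finitely many elements of $\cR$. Take a fixed point. Then $\preceq$ is a $G$-invariant linear order, and each $\chi_n(\gamma,\cdot)$ is constant on the $G_\gamma$-orbits of links.

Suppose that $\{\eta\mid\eta\preceq\gamma\}$ compensates $\gamma$. Clearing denominators, we obtain a finite sum
\[
v=k(b_\gamma+p_\gamma)+\sum_{\eta\preceq\gamma}(x_\eta b_\eta+y_\eta p_\eta)\quad\text{with}\quad[v]_\gamma=0,
\]
where $k\ge1$ and all coefficients are natural numbers. Thus $\chi_n(\gamma,v)=0$ for all $n$. This means that the positive real number $k+\sum_\eta(x_\eta B(\gamma,\eta)+y_\eta P(\gamma,\eta))$ is a multiple of every $n$, which is impossible. \qed
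\end{proof}

\begin{theorem}\label{thm:upper}
If $\cD$ is \ExpTime-Ramsey, then finite consistency in $\ALCISCC(\cD)$ and in $\ALCOSCC(\cD)$ is in \coNExpTime.
\end{theorem}
\begin{proof}
We check that Algorithm~\ref{alg} runs in exponential time. A link or an element of $\Gamma$ is given by polynomially many bits and a tuple over $\cR$ of polynomial length. By homogeneity, the orbit of a sequence of at most three such objects is determined by these bits and the quantifier-free type of the combined tuple. These descriptions have polynomial size. They can be enumerated in exponential time because the age of $\cR$ is in \ExpTime. To test whether a description is that of a ray, it suffices to test $(a,\beta+n\pi)$ for exponentially many $n$. Indeed, the truth values of the atoms are ultimately periodic in $n$, with exponential threshold and period.

A $G$-invariant relation is a set of descriptions of pairs, and Line~2 inspects the descriptions of pairs and triples. The $G_\gamma$-orbits of links correspond to the descriptions of pairs $(\gamma,h)$. The vectors $[b_\eta]_\gamma$ and $[p_\eta]_\gamma$ can be computed from the description of $(\gamma,\eta)$. Hence Line~4 solves a linear program of exponential size.

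Finite consistency in $\ALCOSCC(\cD)$ reduces to a disjunction of exponentially many instances of polynomial size for $\ALCISCC(\cD)$ (Lemma~\ref{lem:nominals} in the appendix). We guess a refutation for each of them. \qed
\end{proof}

\section{Reasoning over the Rational Numbers}

For $\cR=(\mathbb{Q},<)$, refutations have a normal form that can be computed deterministically. Let $k$ be a polynomial bound on $|\el(\gamma)|$. Let $\kappa$ be an exponential bound on the number of $G_A$-orbits of $\Gamma$ for $|A|\le k$.

Let $\Lambda$ be the set of sequences $(n_0,q_1,n_1,\dots,q_j,n_j)$ with $j\le k$, $q_i\in\mathbb{Q}$ and $n_i\in\{0,\dots,2\kappa-1\}$. We order $\Lambda$ lexicographically, except that the entry $q_i$ is compared in reverse if $n_{i-1}$ is odd. A \emph{ranking} is a $G$-equivariant map $\rk\colon\Gamma\to\Lambda$. It induces an invariant total preorder on $\Gamma$. The following lemma is in the spirit of~\cite{FG93}.

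\begin{lemma}\label{lem:ranking}
Every $G$-invariant linear order on $\Gamma$ is induced by a ranking.
\end{lemma}
\begin{proof}
Let $X\subseteq\Gamma$ be non-empty and $G_A$-invariant, with $A\subseteq\el(\gamma)$ for all $\gamma\in X$. By induction on $k-|A|$, we construct a $G_A$-equivariant order embedding of $X$ into the sequences with $j\le k-|A|$. The lemma is the case $A=\emptyset$.

A \emph{cut} of an ordered set is a non-empty proper downward closed subset. The $G_A$-invariant cuts divide $X$ into at most $\kappa$ consecutive invariant pieces $X_0,X_1,\dots$, none of which has an invariant cut. If $X_i$ is a singleton, we map it to $(2i)$. Otherwise, choose a smallest finite set $S\subseteq\mathbb{Q}\setminus A$ such that $G_{A\cup S}$ preserves some cut $K$ of $X_i$. Such a set exists because $G_\gamma$ fixes $\gamma$, and it is non-empty.

For $s\in S$, let $I_s$ be the orbit of $s$ under $H_s:=G_{A\cup S\setminus\{s\}}$, which is an open interval. For $q\in I_s$, let $K^s_q$ be the image of $K$ under any element of $H_s$ that maps $s$ to $q$. The union and the intersection of these cuts are $H_s$-invariant. By the minimality of $S$, they are $X_i$ and $\emptyset$. Cuts are linearly ordered by inclusion, and the increasing pairs in $I_s$ form one $H_s$-orbit. Hence $q\mapsto K^s_q$ is strictly monotone. Let $J_s^+$ and $J_s^-$ be the two halves of $I_s\setminus\{s\}$, on which $K^s_q\supset K$ and $K^s_q\subset K$, respectively.

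Suppose that $S$ contains $s\ne t$. If $J_s^+\ne J_t^+$, then $J_s^+\times J_t^+$ is a single $G_{A\cup S}$-orbit. Up to exchanging $s$ and $t$, we then have $K^s_q\subseteq K^t_{q'}$ for all pairs $(q,q')$ in it. So the union of the $K^s_q$ is not $X_i$, a contradiction. If $J_s^+=J_t^+$, then $J_s^-\ne J_t^-$, and the same argument yields a non-empty intersection. Thus $S=\{s\}$.

For $\gamma\in X_i$, the set $\{q\in I_s\mid\gamma\in K^s_q\}$ is a non-empty proper initial or final segment of $I_s$. Since it is $G_\gamma$-invariant, it has an endpoint $f(\gamma)\in\el(\gamma)\cap I_s$. The map $f$ is $G_A$-equivariant and monotone. Its fibre over $s$ satisfies the induction hypothesis for $A\cup\{s\}$, and $G_A$ transports the resulting embedding to the other fibres. We prefix the image of $\gamma$ with $(2i,f(\gamma))$ if $f$ is increasing, and with $(2i+1,f(\gamma))$ otherwise. \qed
\end{proof}

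\begin{theorem}\label{thm:Q}
If $\cD$ is \ExpTime-Ramsey over $(\mathbb{Q},<)$, then finite consistency in $\ALCISCC(\cD)$ and in $\ALCOSCC(\cD)$ is \ExpTime-complete. In particular, this holds for $\cQ$ and for Allen's interval algebra.
\end{theorem}
\begin{proof}
Hardness is inherited from $\ALC$, which has the finite model property. For the upper bound, we use an iteration like that for progress measures~\cite{Ju00}. By equivariance, $\rk(\gamma)$ lies in the chain $\Lambda_\gamma$ of sequences whose rational entries are in $\el(\gamma)$. This chain has exponential length. We start with the ranking that maps each $\gamma$ to the maximum of $\Lambda_\gamma$. While some $\gamma$ is compensated by $\{\eta\mid\rk(\eta)\le\rk(\gamma)\}$, we lower the rank of every ray in the orbit of $\gamma$ by one step in its chain. If this is impossible, we answer that $\T$ is finitely consistent.

The procedure solves exponentially many linear programs of exponential size. If the loop ends normally, it has found a refutation. Conversely, if $\T$ has no finite model, then some ranking $\rk^*$ induces a refutation, by Lemmas~\ref{lem:complete} and~\ref{lem:ranking}. The loop maintains $\rk^*\le\rk$. Indeed, if $\rk^*(\gamma)=\rk(\gamma)$, then $\{\eta\mid\rk(\eta)\le\rk(\gamma)\}$ is contained in $\{\eta\mid\rk^*(\eta)\le\rk^*(\gamma)\}$, and so does not compensate $\gamma$. Hence every required lowering is possible, and the loop ends normally. Nominals are again handled by Lemma~\ref{lem:nominals}. \qed
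\end{proof}

\section{Concrete Domains with Tables}

Our lower bounds use domains in which a single value can store a whole truth assignment. A \emph{table} over a finite linear order $I$ of \emph{positions} is a map $x\colon I\to\{0,1\}$, whose entries we write as $x[p]$. For distinct tables $x,y$, let $\delta(x,y)$ be the first position at which they differ. Tables are ordered lexicographically.

\begin{definition}
A \emph{simple frame} $(N,W)$ consists of a finite linear order $N$ of \emph{nodes} and a set $W$ of tables over $N$. A \emph{layered frame} $(N,Z,U,V,W)$ consists of a finite linear order $N$, a subset $Z\subseteq N$, and three sets of tables:
\begin{itemize}
\item $U$ is a set of tables over $N\times N$, ordered lexicographically;
\item $V$ is a set of tables over $N\times N$, where now $(t,s)$ precedes $(t',s')$ iff $t<t'$, or $t=t'$ and $s>s'$;
\item $W$ is a set of tables over $(U\times V\times N)^2$, ordered lexicographically.
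\end{itemize}
\end{definition}

The two orders on $N\times N$ are those of~\cite{CFKP26}. We regard a frame as a first-order structure on the disjoint union of its nodes and its sets of tables. It has unary predicates for these sorts and for $Z$, and the order on $N$. For each sort of tables, it has the relation $x[p]=1$, where $p$ is written as the tuple of its components, and partial binary functions that return the components of $\delta(x,y)$. An atomic formula is false if it contains an undefined term. In particular, embeddings of frames preserve first differences.

Since $\delta$ leads from $W$ to lower sorts and from $U$ and $V$ to $N$, terms of depth greater than two are never defined. Let $k\ge2$ bound the number of variables in the remaining atomic formulas. We turn every subset of a frame into a relational structure that has one $k$-ary predicate for each of the finitely many quantifier-free types of $k$-tuples. The following lemma is proved in Appendix~\ref{app:frames}.

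\begin{lemma}\label{lem:domains}
There are finitely bounded homogeneous structures $\cA$ and $\cB$ whose ages consist of the subsets of simple and of layered frames, respectively, up to isomorphism. Both are \textup{\textsf{JEPD}} and \textup{\textsf{JD}}, and $\cA$ is Ramsey.
\end{lemma}

Thus $\cA$ and $\cB$ are \ExpTime-$\omega$-admissible by Lemma~\ref{lem:BR}, and $\cA$ is \ExpTime-Ramsey over itself. By~\cite{BBDK25}, consistency in $\ALCOSCC(\cA)$ and in $\ALCOSCC(\cB)$ is \ExpTime-complete. We now describe Boolean constraint systems whose unknowns are indexed by the positions of $W$.

\begin{definition}
A \emph{scheme} consists of a finite non-empty set $Q$, tuples $\bar z$ of \emph{parameters} and $\bar x$ of variables, and finitely many \emph{rules}
\[
\psi(\bar z,\bar x)\ \rightarrow\ \theta\big(Y_{q_1}(p_1),\dots,Y_{q_j}(p_j)\big).
\]
Here $\psi$ is a quantifier-free formula about frames, $\theta\subseteq\{0,1\}^j$, and $q_i\in Q$. Each $p_i$ is a tuple of variables that, by $\psi$, denotes a position of $W$. Given a frame and values for $\bar z$ in it, a \emph{solution} assigns a bit $Y_q(p)$ to every $q\in Q$ and every position $p$ of $W$, such that all rules hold for all values of $\bar x$.
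\end{definition}

The idea of the next lemma is that every individual carries a candidate solution and must exhibit a violated rule. For each unknown of that rule, it has a successor in which this unknown is flipped. We cannot keep the later entries of the table from changing as well. Nevertheless, if a solution exists, then one of the successors is lexicographically closer to it, and this cannot go on forever.

\begin{lemma}\label{lem:flip}
Let $\cD\in\{\cA,\cB\}$. From a scheme for the corresponding kind of frames, one can compute in polynomial time an $\ALC(\cD)$ TBox that is finitely consistent iff the scheme has no solution for some frame and some values of the parameters.
\end{lemma}
\begin{proof}
We use the variables $\bar z,\bar x$ as feature names, together with $w_q$ for $q\in Q$. For each index $i$ of an unknown in a rule, we use a feature name $w'_i$ and a role name $r_i$. The CIs $\top\sqsubseteq\bigsqcup_P\exists f,\dots,f.P$ make all features total. A quantifier-free formula about the features of one individual can then be written as a Boolean combination of CD-restrictions. We can also say that the $g$-value of every $r$-successor equals the current $f$-value. This is the conjunction of $\neg\exists rg,f,\dots,f.P$ over all types $P$ whose first two entries are different.

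The TBox requires that all $w_q$ are in the sort $W$, and that every individual satisfies the following for at least one rule:
\begin{enumerate}
\item $\psi(\bar z,\bar x)$ holds, and $(w_{q_1}[p_1],\dots,w_{q_j}[p_j])\notin\theta$;
\item for $i=1,\dots,j$, we have $\delta(w_{q_i},w'_i)=p_i$, and there is an $r_i$-successor;
\item for $i=1,\dots,j$, the $w_{q_i}$-value of every $r_i$-successor is the current value of $w'_i$, while its values of $\bar z$ and of the other $w_q$ are the current ones.
\end{enumerate}

Assume that there is no solution for some frame and parameter values. We enlarge $W$ to the set of all tables over its positions. This keeps the unknowns and all instances of rules, so there is still no solution. As individuals we take all tuples $(w_q)_{q\in Q}\in W^Q$. Each of them violates a rule for some values of $\bar x$, which we use as its feature values. We obtain $w'_i$ from $w_{q_i}$ by flipping the entry at $p_i$, and let the $r_i$-successor be the tuple in which $w'_i$ replaces $w_{q_i}$. The features $\bar z$ get the given values and unused features get arbitrary ones. Embedding the frame into $\cD$ yields a finite model.

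Conversely, take a finite model. By Lemma~\ref{lem:domains}, we may regard its feature values as elements of one frame. Let $\bar c$ be the values of $\bar z$ at some individual, and suppose that $Y$ is a solution for this frame and $\bar c$. For an individual $d$ and $q\in Q$, read the table $w_q(d)\oplus Y_q$ as a binary number whose first position is the most significant. Let $\mathsf{err}(d)$ be the sum of these numbers over $q\in Q$. Among the individuals with parameter values $\bar c$, choose $d$ with minimal $\mathsf{err}(d)$.

By condition~1, there is $i$ with $w_{q_i}[p_i]\ne Y_{q_i}(p_i)$ at $d$. Let $e$ be an $r_i$-successor of $d$. Its table $w_{q_i}$ agrees with that of $d$ before $p_i$ and with $Y_{q_i}$ at $p_i$. Its other tables $w_q$ and its parameters are those of $d$. Hence $\mathsf{err}(e)<\mathsf{err}(d)$, a contradiction. \qed
\end{proof}

As a first application, the bound of Theorem~\ref{thm:upper} is optimal.

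\begin{theorem}\label{thm:lower}
Finite consistency is \coNExpTime-complete in $\ALC(\cA)$, $\ALCOSCC(\cA)$ and $\ALCISCC(\cA)$.
\end{theorem}
\begin{proof}
The following problem is \NExpTime-complete~\cite{BFL91}. Given a Boolean formula $\Phi$ with $4n+3$ variables, is there a map $\alpha\colon\{0,1\}^n\to\{0,1\}$ such that $\Phi(a_0,a_1,a_2,a_3,\alpha(a_1),\alpha(a_2),\alpha(a_3))$ holds for all $a_0,\dots,a_3\in\{0,1\}^n$?

We use a scheme with $|Q|=1$ and parameters $z_1,\dots,z_n$, and write $\bar z[x]$ for $(z_1[x],\dots,z_n[x])$. For every $\sigma\in\{0,1\}^3$, the scheme has the rule
\[
\neg\Phi(\bar z[x_0],\bar z[x_1],\bar z[x_2],\bar z[x_3],\sigma)\ \rightarrow\ (Y(x_1),Y(x_2),Y(x_3))\ne\sigma,
\]
whose premise also states that the $z_i$ are tables and the $x_i$ are nodes. If $\alpha$ exists, then $Y(x):=\alpha(\bar z[x])$ is always a solution. Conversely, take $N=\{0,1\}^n$ and let $z_i$ be the $i$-th projection. Then every solution is a suitable map $\alpha$. The claim follows from Lemma~\ref{lem:flip} and Theorem~\ref{thm:upper}. \qed
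\end{proof}

\section{An Undecidable Domain}

We now simulate counter machines in layered frames. A \emph{cell} is a triple $(u,v,t)\in U\times V\times N$, so the positions of $W$ are the pairs of cells. It is a \emph{zero cell} if $t\in Z$. A \emph{step} is a tuple $(c;c_{00},c_{01},c_{10},c_{11})$ of cells $c=(u_0,v_0,s)$ and $c_{ij}=(u_i,v_j,t)$ such that
\[
s<t,\qquad t\notin Z,\qquad \delta(u_0,u_1)=(t,s),\qquad\delta(v_0,v_1)=(t,s).
\]
These notions are expressible by quantifier-free formulas. By recursion on $t$, we assign to every cell a polynomial in $\mathbb{F}_2[X]$:
\[
\zeta(u,v,t):=\begin{cases}1&\text{if }t\in Z,\\ X\cdot\sum_{s<t}u[t,s]\,v[t,s]\,\zeta(u,v,s)&\text{otherwise.}\end{cases}
\]
This polynomial is not part of the concrete domain and is used only in the proof. The following identity is a one-step version of the Separation Lemma of~\cite{CFKP26}.

\begin{lemma}\label{lem:step}
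Every step satisfies $\sum_{i,j}\zeta(c_{ij})=X\cdot\zeta(c)$.
\end{lemma}
\begin{proof}
The polynomial $\zeta(u,v,s')$ depends only on entries whose first coordinate is at most $s'$. For $s'<t$, the tables $u_0,u_1$ agree on these entries, and so do $v_0,v_1$. Therefore
\[
\sum_{i,j}\zeta(c_{ij})=X\cdot\sum_{s'<t}\big(u_0[t,s']+u_1[t,s']\big)\big(v_0[t,s']+v_1[t,s']\big)\,\zeta(u_0,v_0,s').
\]
The first factor vanishes for $s'<s$. The second vanishes for $s'>s$, because then $(t,s')$ precedes $(t,s)$ in the order used for $V$. Both are $1$ for $s'=s$. \qed
\end{proof}

A \emph{two-counter machine} has a finite set $Q$ of states, with an initial state $q_0$ and a halting state $q_h$. Each state $q\ne q_h$ has one instruction. An \emph{increment} adds $1$ to a counter and goes to a state $q'$. A \emph{test} goes to $q'$ if a counter is zero, and otherwise subtracts $1$ from it and goes to $q''$. Whether the run from $(q_0,0,0)$ halts is $\Sigma^0_1$-complete~\cite{Mi67}.

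We associate with the machine a scheme without parameters, whose rules are equations over $\mathbb{F}_2$. In them, $o$ and $o'$ range over zero cells, $d$ and $d'$ over all cells, and $(c;c_{00},\dots,c_{11})$ over steps:
\begin{align}
Y_{q_0}(o,o')&=1,\qquad Y_{q_h}(d,d')=0,\label{eq:ends}\\
Y_q(c,d)&=\textstyle\sum_{i,j}Y_{q'}(c_{ij},d)&&\text{if $q$ increments counter 1,}\label{eq:inc}\\
Y_q(o,d)&=Y_{q'}(o,d)&&\text{if $q$ tests counter 1,}\label{eq:zero}\\
\textstyle\sum_{i,j}Y_q(c_{ij},d)&=Y_{q''}(c,d)&&\text{if $q$ tests counter 1.}\label{eq:dec}
\end{align}
For instructions on counter 2, we exchange the two arguments of $Y$.

\begin{lemma}\label{lem:machine}
The machine halts iff its scheme has no solution in some layered frame.
\end{lemma}
\begin{proof}
Assume that the machine does not halt, and take any layered frame. Let $\lambda_q$ be the bilinear form on $\mathbb{F}_2[X]$ with $\lambda_q(X^m,X^{m'})=1$ iff the run from $(q,m,m')$ does not halt. Then $\lambda_{q_0}(1,1)=1$ and $\lambda_{q_h}=0$. If $q$ increments counter 1, then $\lambda_q(f,g)=\lambda_{q'}(Xf,g)$. If $q$ tests counter 1, then $\lambda_q(1,g)=\lambda_{q'}(1,g)$ and $\lambda_q(Xf,g)=\lambda_{q''}(f,g)$. These identities hold for all polynomials $f,g$ because they hold for monomials, and counter 2 is symmetric. By Lemma~\ref{lem:step}, $Y_q(c,d):=\lambda_q(\zeta(c),\zeta(d))$ is a solution.

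Assume now that the machine halts, with counter values at most $n$. Let $N=\{0,\dots,n\}$, $Z=\{0\}$ and $W=\emptyset$, and let $U$ and $V$ contain all tables. Let $S_m$ be the set of cells $(u,v,m)$ such that $u$ and $v$ are $0$ outside the positions $(1,0),(2,1),\dots,(m,m-1)$. Then $S_0$ consists of one zero cell. For $m<n$ and $c\in S_m$, the four ways of setting the two entries at $(m+1,m)$ give a step $(c;c_{00},\dots,c_{11})$. The resulting quadruples partition $S_{m+1}$.

Suppose that $Y$ is a solution, and assign to a configuration $(q,m,m')$ the bit
\[
\sum_{c\in S_m}\ \sum_{d\in S_{m'}}Y_q(c,d).
\]
Summing the equations \eqref{eq:inc}, \eqref{eq:zero} or \eqref{eq:dec}, or their versions for counter 2, shows that consecutive configurations of the run have the same bit. By~\eqref{eq:ends}, the first configuration has bit $1$ and the last has bit $0$, a contradiction. \qed
\end{proof}

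Finite models can be enumerated, each together with a frame that contains its feature values. Lemmas~\ref{lem:BR}, \ref{lem:domains}, \ref{lem:flip} and~\ref{lem:machine} thus yield our main result.

\begin{theorem}\label{thm:undec}
The concrete domain $\cB$ is finitely bounded, homogeneous and \ExpTime-$\omega$-admissible, and its CSP is in \textup{NP}. Finite consistency of $\ALC(\cB)$ TBoxes is $\Sigma^0_1$-complete, and hence undecidable.
\end{theorem}

\section{Conclusion}

Over arbitrary models, $\omega$-admissibility allows one to add a concrete domain to expressive DLs at no cost in complexity. We have shown that, over finite models, it does not even preserve the decidability of $\ALC$. The effective Ramsey property of Definition~\ref{def:ramsey} restores decidability, also with inverse roles and Presburger constraints, at a worst-case cost of \coNExpTime. For the rational numbers and Allen's algebra, finite reasoning is no harder than reasoning in $\ALC$.

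Two questions remain. First, the predicates of $\cB$ have large arity, whereas the domains of~\cite{LM07} are binary. It is asked in~\cite{BHK26} whether every finitely bounded homogeneous structure with binary predicates has a finitely bounded Ramsey expansion. By Theorem~\ref{thm:upper}, a positive answer would make finite consistency decidable for all $\omega$-admissible domains of this kind. Second, our results place finite consistency over RCC8 between \ExpTime\ and \coNExpTime, but do not determine its exact complexity.

\appendix

\section{Deciding Finite Consistency --- Auxiliary Results}\label{app:upper}

\begin{lemma}\label{lem:nominals}
Let $\cD$ be \textup{\textsf{JEPD}} and \textup{\textsf{JD}}. From an $\ALCOSCC(\cD)$ TBox $\T$, one can compute in exponential time a family of $\ALCISCC(\cD)$ TBoxes of polynomial size such that $\T$ is finitely consistent iff one of them is.
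\end{lemma}
\begin{proof}
Let $\Univ_0$ be the union of the role names of $\T$. We translate concepts by replacing each nominal $\{a\}$ with a new concept name $A_a$, and each cardinality $|s|$ with $|s\cap\Univ_0|$. The family has one TBox for every choice, for each individual name $a$, of a set $t_a$ of subconcepts and a set $F_a$ of feature names of $\T$. This TBox consists of the translated CIs and the following requirements, which use a new role name $r_0$ and new feature names $f_a$ for $f\in F_a$:
\begin{enumerate}
\item Every individual satisfies $\exists r_0.A_a$ and $\suc(|A_a\cap\Univ_0|\le1)$.
\item An instance of $A_a$ satisfies the translation of a subconcept $C$ iff $C\in t_a$.
\item Each $f_a$ is total and has equal values at neighbours.
\item At an instance of $A_a$, a feature $f$ of $\T$ is defined iff $f\in F_a$, and then $f=f_a$.
\end{enumerate}
Definedness is expressible by \textsf{JEPD}, and equality by \textsf{JD}. A finite model of $\T$ expands to a model of one of these TBoxes, by letting $r_0$ connect every individual to all named ones.

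Conversely, take a connected component of a finite model of one of them. Each $A_a$ is non-empty in it, and all instances of $A_a$ have the same type and the same feature values. By requirement~2, any two of the sets $A_a$ are equal or disjoint. From each of these sets we keep one element and delete the others. Edges for role names of $\T$ that led to a deleted element are redirected to the kept one. By requirement~1, this replaces the successors of each remaining individual injectively by individuals with the same type and values. By induction on concepts, we obtain a finite model of $\T$. \qed
\end{proof}

\begin{lemma}
RCC8 is \ExpTime-Ramsey.
\end{lemma}
\begin{proof}
The finite families of non-empty sets, with inclusion and disjointness, form the age of the homogeneous structure RCC5. It has a finitely bounded Ramsey expansion $\cR$ by a linear order~\cite{BB24}. In the spirit of~\cite{Be96}, let $\cD'$ consist of the pairs $x=(i_x,c_x)$ with $i_x\subseteq c_x$. We write $x\le y$ if $i_x\subseteq i_y$ and $c_x\subseteq c_y$. The predicates of $\cD'$ are equality, the following five relations, and the converses of the last two:
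\begin{align*}
\mathsf{DC}&:\ c_x\cap c_y=\emptyset;\\
\mathsf{EC}&:\ c_x\cap c_y\ne\emptyset,\quad i_x\cap c_y=c_x\cap i_y=\emptyset;\\
\mathsf{PO}&:\ i_x\cap i_y\ne\emptyset,\quad i_x\not\subseteq c_y,\quad i_y\not\subseteq c_x;\\
\mathsf{TPP}&:\ x\le y,\quad c_x\not\subseteq i_y,\quad i_y\not\subseteq c_x;\\
\mathsf{NTPP}&:\ c_x\subseteq i_y,\quad i_y\not\subseteq c_x.
\end{align*}
A solution of a finite constraint system by non-empty regular closed sets yields one in $\cD'$, by letting $c_x$ be the region and $i_x$ its interior.

Conversely, take a solution by pairs of non-empty subsets of a set $S$. We build a topological space with the points $p\in S$, together with isolated points $(p,0)$ and, for each variable $z$ with $p\in c_z$, $(p,z)$. The least neighbourhood of $p$ consists of $p$ and all points $(p,\cdot)$. Let the region of $y$ be the closure of the set of all points $(p,\cdot)$ with $p\in i_y$ and all points $(p,z)$ with $z\le y$. This region is regular closed. It contains $p$ iff $p\in c_y$, and its interior contains $p$ iff $p\in i_y$.

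The constraints other than $\mathsf{EC}$ follow directly. Under $\mathsf{EC}(x,y)$, the two regions meet. If their interiors met, they would share an isolated point over some $p\in c_x\cap c_y$. Since $p\notin i_x\cup i_y$, this point would be some $(p,z)$ with $z\le x$ and $z\le y$, giving $\emptyset\ne i_z\subseteq i_x\cap i_y$, a contradiction. Finally, an RCC8 constraint system that is satisfiable in some topological space is satisfiable in the plane~\cite{Re02}. \qed
\end{proof}

\section{Concrete Domains with Tables --- Proofs}\label{app:frames}

We prove Lemma~\ref{lem:domains} using the following extension property of tables. Similar properties are used in~\cite{BHK26,CFKP26}.

\begin{lemma}\label{lem:extend}
Let $I\subseteq J$ be finite linear orders, and let $S$ be a set of tables over $J$ whose first differences lie in $I$. Then every table $x$ over $I$ can be extended to a table $x^+$ over $J$ such that $x\mapsto x^+$ preserves first differences and $(a|_I)^+=a$ for all $a\in S$.
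\end{lemma}
\begin{proof}
Let $p\in J\setminus I$. If some $a\in S$ agrees with $x$ at all positions of $I$ before $p$, set $x^+[p]:=a[p]$. Otherwise set $x^+[p]:=0$. This is well defined, since two such tables $a$ can first differ only after $p$. The bit $x^+[p]$ depends only on the entries of $x$ before $p$, so first differences are preserved. \qed
\end{proof}

\paragraph{Amalgamation.}
Let $F_0$ be a common subframe of frames $F_1$ and $F_2$. We first explain how to amalgamate one sort of tables. Assume that the corresponding sets of positions $I_1,I_2$ are already suborders of a finite linear order $J$, with $I_1\cap I_2=I_0$. A table of $F_0$ has a version over $I_1$ and a version over $I_2$, which agree on $I_0$. We merge them and fill the other positions of $J$ with $0$. The first differences of the merged tables are those in $F_0$, so they lie in $I_0$. We apply Lemma~\ref{lem:extend} to $I_1\subseteq J$ and to $I_2\subseteq J$, with the merged tables as $S$, and take all extensions of tables of $F_1$ and $F_2$.

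For simple frames, we amalgamate the node orders without identifying further nodes and apply this construction to $W$.

For layered frames, we amalgamate the node orders in the same way, let $Z:=Z_1\cup Z_2$, and add a new greatest node $t^*$. We apply the construction to $U$ and to $V$. All resulting tables have the entry $0$ at $(t^*,t^*)$. We change this entry to $1$ for the tables that come from $F_2$ but not from $F_0$. In both orders, $(t^*,t^*)$ comes after all old positions, so first differences within $F_1$ and within $F_2$ are unchanged. Now the images of $F_1$ and $F_2$ in $N$, $U$ and $V$ meet only in the image of $F_0$, and the lexicographic orders on $U$ and $V$ are preserved. The construction thus applies to $W$.

Next, let $A$ be a common relational substructure of subsets of two frames. Every atomic formula has the same truth value on $A$ in both frames, so $A$ generates isomorphic substructures in them. These are frames again: restricting the tables to the remaining positions keeps them distinct, since their first differences remain. Amalgamating over this subframe shows that the subsets of frames have amalgamation. Fra\"iss\'e's theorem yields $\cA$ and $\cB$. They are \textsf{JEPD} by construction. They are \textsf{JD} because $x=y$ is the disjunction of the atoms $P(x,y,\dots,y)$ over all types $P$ whose first two entries are equal.

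\paragraph{Finite boundedness.}
Up to isomorphism, frames are the finite models of finitely many universal sentences. These say that the sorts partition the domain and are respected by the symbols, and that $N$ is linearly ordered. They also say that $\delta(x,y)$ is defined exactly for distinct tables $x,y$ of the same sort, which differ at this position and agree at all earlier ones.

Let $A$ be a finite relational structure all of whose substructures with at most $b$ elements are isomorphic to subsets of frames, where $b$ is a sufficiently large constant. Then $A$ assigns a well-defined truth value to every atomic formula with arguments in $A$. Take the terms over $A$ that are declared to be defined, modulo the declared equalities, with the declared relations. Every instance of an equality axiom or a frame axiom involves a bounded number of elements of $A$, and therefore holds. We obtain a frame that has $A$ as a subset.

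\paragraph{The Ramsey property of $\cA$.}
Embeddings of a subset into a frame correspond to embeddings of the subframe that it generates. It thus suffices to prove the Ramsey property for simple frames. Let $E_n$ be the simple frame with nodes $1,\dots,n$ and all $2^n$ tables.

A \emph{strong embedding} $e\colon\{0,1\}^{\le j}\to\{0,1\}^{\le n}$ is a map on words for which there are levels $l_0<\dots<l_j$ such that $e(x)$ has length $l_{|x|}$, and $e(x)i$ is a prefix of $e(xi)$ for $|x|<j$ and $i\in\{0,1\}$. The finite version of Milliken's theorem~\cite{Mi79} states the following. For all $j\le m$ and every number of colours there is $n$ such that, for every colouring of the strong embeddings $\{0,1\}^{\le j}\to\{0,1\}^{\le n}$, there is a strong embedding $g\colon\{0,1\}^{\le m}\to\{0,1\}^{\le n}$ for which all $g\circ e$ have the same colour.

A strong embedding $e$ induces an embedding $\hat e\colon E_j\to E_n$. It maps the node $i$ to $l_{i-1}+1$, and the table $x$ to $e(x)$ padded with zeros. Conversely, every embedding $E_j\to E_m$ preserves entries and first differences, and hence is $\hat e$ for a strong embedding $e$ with $l_j=m$. For such $e$, we have $\widehat{g\circ e}=\hat g\circ\hat e$.

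Now let $A\subseteq E_j$ and $B\subseteq E_m$ be simple frames with $j$ and $m$ nodes. We may assume that $j\le m$, and we take $n$ from Milliken's theorem. Given a colouring of the embeddings $A\to E_n$, we colour $e$ by the colour of $\hat e|_A$, and obtain $g$. By Lemma~\ref{lem:extend}, every embedding $f\colon A\to B$ extends to an embedding $E_j\to E_m$. Hence all maps $\hat g\circ f$ have the same colour. This completes the proof of Lemma~\ref{lem:domains}. \qed

\end{document}
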